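# Form factors of all local operators of the periodic XXZ Heisenberg spin-½ finite chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the matrix element of any local operator between two Bethe states of the periodic XXZ or XXX chain is a finite sum of Pfaffians, whose size is about twice the number of Bethe roots. The number of terms depends neither on the length of the chain nor on the states. The range and the spin of the operator are arbitrary, and so is the anisotropy, roots of unity included. For one site the Pfaffians reduce to determinants, as found by Kitanine, Maillet and Terras, and the double sum of these authors for two adjacent spins becomes a single Pfaffian. We also show that, away from roots of unity, the Pfaffians of the XXZ chain cannot in general be replaced by bordered Slavnov determinants.

## 1. Introduction

Form factors of local operators are the input of every spectral expansion of a correlation function. For the finite Heisenberg chain, Kitanine, Maillet and Terras [1] combined Slavnov's scalar product formula [2] with their solution of the quantum inverse problem. They found that the form factors of $\sigma^\pm$ and $\sigma^z$ are single determinants. For $\sigma^-_j\sigma^+_{j+1}$ they obtained a double sum of determinants over the Bethe roots.

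Operators acting on several sites have since been studied in two ways.

The first stays within the algebraic Bethe Ansatz. It applies to any operator on $\ell$ adjacent sites, but gives nested sums over the $n$ Bethe roots, with a number of terms that grows like $n^\ell$ [4]. Two-site operators were put in a form suited to numerical work in [5].

The second is factorization. Boos and Korepin [6] used antisymmetry and shifts of variables to reduce multiple integrals for short segments, and [7] did so with the help of a linear integral equation. The general result is the theorem of Jimbo, Miwa and Smirnov [8], made explicit in [9] and applied to form factors in [10]. It concerns operators of spin zero, taken between eigenstates of two transfer matrices whose twists differ by a generic parameter. The periodic chain, where this parameter vanishes, is a singular limit. Recently Fukai [11] obtained Pfaffian formulas in the periodic chain, for the mean values of products of certain closed operator-valued forms.

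To our knowledge, no representation with a bounded number of terms was known for the off-diagonal matrix elements of general local operators in the periodic chain. We give one here (Theorem 5.1). It holds for operators of any range and spin, for the XXX chain and the XXZ chain at every anisotropy, and for homogeneous or inhomogeneous chains. The two states may coincide or share roots. The proof has three steps:

*i.* we write the form factor as an exterior product of the columns of a Slavnov matrix with a multiple sum whose poles are described by an acyclic oriented graph;

*ii.* we show that, modulo these columns, every such sum is a polynomial in single and double sums;

*iii.* we resum the result into Pfaffians.

Step *i* is a rewriting of the sums of [4], and step *iii* is the minor summation formula [12]. Step *ii* is the new part. Its basic move is in the spirit of [6,7], and acts on graphs like the reflection at a source used in quiver theory [13].

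Section 2 fixes the notation and recalls the known results that we use. Sections 3 and 4 carry out steps *i* and *ii*. Section 5 contains the main theorem, the two-site example, and the obstruction to determinant formulas. Two proofs are given in the appendices.

## 2. The periodic inhomogeneous chain

We follow the conventions of [1]. Let $\varphi(\lambda)=\sinh\lambda$ with $\sinh\eta\ne0$ in the XXZ case, and $\varphi(\lambda)=\lambda$ with $\eta\neq0$ in the XXX case. The six-vertex $R$-matrix has weights $1$, $b$, $c$, where
$$b(\lambda,\mu)=\frac{\varphi(\lambda-\mu)}{\varphi(\lambda-\mu+\eta)},\qquad c(\lambda,\mu)=\frac{\varphi(\eta)}{\varphi(\lambda-\mu+\eta)} .$$
We put $f=1/b$. The monodromy matrix $T(\lambda)=R_{0N}(\lambda,\xi_N)\cdots R_{01}(\lambda,\xi_1)$ has entries $T_{11}=A$, $T_{12}=B$, $T_{21}=C$, $T_{22}=D$, and the transfer matrix is $\mathcal T=A+D$. On the ferromagnetic state $|0\rangle$, the operators $A$ and $D$ have eigenvalues $1$ and $d(\lambda)=\prod_i b(\lambda,\xi_i)$.

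We assume only that $\xi_i-\xi_j\ne\eta$ for all $i,j$, so the homogeneous chain is included. In the XXZ case such conditions are understood modulo $i\pi$.

A *Bethe state* is a vector $|\lambda\rangle=\prod_{a=1}^nB(\lambda_a)|0\rangle$ whose roots satisfy
$$d(\lambda_a)=\prod_{b\ne a}\frac{f(\lambda_b,\lambda_a)}{f(\lambda_a,\lambda_b)} .$$
The roots are required to be distinct, to have no difference equal to $\eta$, and to avoid the points $\xi_i$ and $\xi_i-\eta$. Dual Bethe states $\langle\mu|=\langle0|\prod_{a=1}^mC(\mu_a)$ are defined in the same way. We write $\tau_\lambda$ and $\tau_\mu$ for the eigenvalues of $\mathcal T$.

To treat both cases at once we use the following variables.

| | $z$ | $q$ | $z^\pm$ | $\epsilon(z)$ |
|---|---|---|---|---|
| XXZ | $e^{2\lambda}$ | $e^\eta$ | $q^{\pm2}z$ | $(q-q^{-1})^{1/2}e^\lambda$ |
| XXX | $\lambda$ | $1$ | $z\pm\eta$ | $\eta^{1/2}$ |

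The images of $\lambda_a,\mu_a,\xi_i$ are denoted by $x_a,y_a,u_i$, and all functions are from now on written in terms of $z$. One has
$$f(z,w)=q\,\frac{z-w^-}{z-w},\qquad z^+-w=q^2(z-w^-),\qquad \epsilon(z)^2=q(z-z^-).$$
For a finite ordered set $V$, let $Q_V(z)=\prod_{v\in V}(z-v)$ and $\Delta(V)=\prod_{a<b}(v_b-v_a)$. With $Q(z)=\prod_a(z-x_a)$, the Bethe equations and the eigenvalue read
$$d(x_a)Q(x_a^+)=-q^{2n}Q(x_a^-),\qquad \tau_\lambda(z)=\frac{q^nQ(z^-)+q^{-n}d(z)Q(z^+)}{Q(z)} .\tag{2.1}$$

We use three known results.

**The inverse problem** [1, §4.2]. For the elementary matrices $E^{ab}$,
$$E_{j+1}^{a_1b_1}\cdots E_{j+\ell}^{a_\ell b_\ell}=\prod_{i\le j}\mathcal T(u_i)\cdot T_{b_1a_1}(u_{j+1})\cdots T_{b_\ell a_\ell}(u_{j+\ell})\cdot\prod_{i\le j+\ell}\mathcal T(u_i)^{-1}.\tag{2.2}$$

**The action formulas** [3]. Let $\Psi_V=\prod_{w\in V}\epsilon(w)B(w)|0\rangle$ with $|V|=k$, and let $W=V\cup\{v\}$. Then $B(v)\Psi_V=\epsilon(v)^{-1}\Psi_W$, and
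$$\begin{aligned}
A(v)\Psi_V&=q^{k}\sum_{z\in W}\frac{Q_V(z^-)}{Q_W'(z)}\Psi_{W\setminus z},\qquad
D(v)\Psi_V=q^{-k}\sum_{z\in W}\frac{d(z)Q_V(z^+)}{Q_W'(z)}\Psi_{W\setminus z},\\
C(v)\Psi_V&=\frac{\epsilon(v)}q\sum_{\substack{z,w\in W\\ z\ne w}}\frac{d(z)Q_V(z^+)}{Q_W'(z)}\,\frac{Q_V(w^-)}{(w^--z)\,Q'_{W\setminus z}(w)}\Psi_{W\setminus\{z,w\}} .
\end{aligned}\tag{2.3}$$

**The scalar product** [2], [1, Theorem 3.1]. Define
$$(\mathcal OP)(z)=P(z^-)+q^{-2m}d(z)P(z^+)-q^{-m}\tau_\mu(z)P(z).$$
For any set $V$ of $m$ points,
$$\langle\mu|\Psi_V=(-q)^{m^2}\prod_{a}\epsilon(y_a)\;\frac{\det_{1\le l,b\le m}\big[(\mathcal Oz^{l-1})(v_b)\big]}{\Delta(V)} .\tag{2.4}$$
To recover the usual form, put $P_a=\prod_{c\ne a}(z-y_c)$. The entries of Slavnov's matrix are $(-q)^m\epsilon(y_a)\epsilon(v_b)^{-1}(\mathcal OP_a)(v_b)$, up to exponentials that cancel against the denominator. The $P_a$ have determinant $\prod_{a<b}(y_a-y_b)$ in the monomial basis.

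An operator $X$ has *spin* $s$ if it increases the number of down spins by $s$. Its form factors vanish unless $m=n+s$. By (2.2), moving $X$ by $j$ sites only produces the factor $\prod_{i\le j}\tau_\mu(u_i)/\tau_\lambda(u_i)$ and relabels the inhomogeneities. Transposition exchanges $B$ and $C$, reverses the order of the sites, and changes $s$ into $-s$. We therefore assume throughout that **$X$ acts on the sites $1,\dots,\ell$ and has spin $s\ge0$**.

## 3. Form factors as multiple sums

Let $e_1,\dots,e_n,\hat e_1,\dots,\hat e_\ell$ be the basis of $\mathbb C^{n+\ell}$. To a function $F$ we attach the vector
$$\sum_aF(x_a)\,e_a+\sum_iF[u_1,\dots,u_i]\,\hat e_i .$$
Here $F[u_1,\dots,u_i]$ is the divided difference, which is a Taylor coefficient in the homogeneous case. These divided differences vanish on multiples of $d$. We set
$$t=q^{-2s},\qquad \varrho(z)=q^{-s}\frac{\tau_\mu(z)}{\tau_\lambda(z)},\qquad \varrho_i=\varrho[u_1,\dots,u_i].$$

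The *Slavnov matrix* $S$ has $n+\ell$ rows and $m$ columns $\mathbf s_1,\dots,\mathbf s_m$. These are the vectors attached to $\mathcal O(Qg)(z)/Q(z^-)$ for
$$g=(z-x_1)^{-1},\dots,(z-x_n)^{-1},\ 1,\ z,\dots,z^{s-1}.$$
By (2.1), the $e_a$-component of such a column is $g(x_a^-)-tg(x_a^+)-\Lambda_a\operatorname{Res}_{x_a}g$, where
$$\Lambda_a=q^{-m}\tau_\mu(x_a)\,Q'(x_a)/Q(x_a^-).$$
Its $\hat e_i$-components are the divided differences of $g(z^-)-\varrho(z)g(z)$. In particular, for $b\le n$,
$$\mathbf s_b=\sum_aM_{ab}\,e_a+\sum_i\gamma_i(x_b)\,\hat e_i,\qquad M_{ab}=K(x_a,x_b)-\delta_{ab}\Lambda_a .\tag{3.1}$$
Here
$$K(z,w)=\frac1{z^--w}-\frac t{z^+-w},$$
and $\gamma_i(x)$ is the divided difference in $z$, at $u_1,\dots,u_i$, of $(z^--x)^{-1}-\varrho(z)(z-x)^{-1}$. It is affine in the $\varrho_i$.

For $\omega\in\bigwedge^{\ell-s}\mathbb C^{n+\ell}$, define the number $\langle\omega\rangle$ by
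$$\mathbf s_1\wedge\dots\wedge\mathbf s_m\wedge\omega=\langle\omega\rangle\;e_1\wedge\dots\wedge e_n\wedge\hat e_1\wedge\dots\wedge\hat e_\ell .$$

Let $\Sigma$ be the set of images of the points $\xi_i+k\eta$, with $i\le\ell$ and $k\in\mathbb Z$. Let $\mathcal R$ be the ring of rational functions of $z$ whose finite poles lie in $\Sigma$, or in $\Sigma\cup\{0\}$ in the XXZ case. Let $\mathcal R_j$ consist of the finite sums of products $v_1(z_1)\cdots v_j(z_j)$ with $v_k\in\mathcal R$.

The ring $\mathcal R_j$ is a localization of a polynomial ring. It is stable under the shifts $z_k\mapsto z_k^\pm$, and it contains the divided differences of elements of $\mathcal R$. An element that is antisymmetric in some variables is divisible by their Vandermonde product. We assume that no $x_a$ lies in $\Sigma$ until Remark 5.1, which removes this assumption.

For an oriented graph $\Gamma$ on $\{1,\dots,j\}$ and $P\in\mathcal R_j$, put
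$$[\Gamma,P]=\sum_{\substack{a_1,\dots,a_j\\ \text{distinct}}}\frac{P(x_{a_1},\dots,x_{a_j})}{\prod_{(i\to k)\in\Gamma}(x_{a_i}^+-x_{a_k})}\;e_{a_1}\wedge\dots\wedge e_{a_j}.$$
We call $z_i^+-z_k$ the *factor* of the edge $i\to k$. The graph is *acyclic* if it has no directed cycle.

**Proposition 3.1.** *One has $\langle\mu|X|\lambda\rangle=\mathcal N\langle\omega_X\rangle$, where*
$$\mathcal N=q^{ns}\prod_{a=1}^m\epsilon(y_a)\prod_{a=1}^n\epsilon(x_a)\prod_{a\ne b}f(x_a,x_b).$$
*The form $\omega_X$ is a finite sum of terms $[\Gamma,P]\wedge\hat e_{i_1}\wedge\dots\wedge\hat e_{i_k}$ with $\Gamma$ acyclic. The graphs and the functions $P$ depend only on $X$, $\eta$ and $\xi_1,\dots,\xi_\ell$.*

*Proof.* We may take $X$ to be a product of elementary matrices and use (2.2). Replace the $u_i$ in the product of monodromy entries by distinct nearby points $v_i$, and let $W=\{x_1,\dots,x_n,v_1,\dots,v_\ell\}$.

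Apply (2.3) from right to left. This removes $j=\ell-s$ points $z_1,\dots,z_j$ from $W$, numbered in order of removal. For the operator $C$, the point $z$ is removed before $w$. Put $W_k=W\setminus\{z_1,\dots,z_{k-1}\}$. If $z_k$ is removed by the $i$-th operator, it contributes $\pi_k/Q'_{W_k}(z_k)$, where $\pi_k$ is one of
$$Q(z_k^-)\frac{\prod_{i'>i}(z_k^--v_{i'})\prod_{i'<i}(z_k-v_{i'})}{\prod_{k'<k}(z_k^--z_{k'})},\qquad
d(z_k)Q(z_k^+)\frac{\prod_{i'>i}(z_k^+-v_{i'})\prod_{i'<i}(z_k-v_{i'})}{\prod_{k'<k}(z_k^+-z_{k'})} .\tag{3.2}$$
The first type occurs for $A$ and for the second point of $C$. The second type occurs for $D$ and for the first point of $C$.

The product over $i'<i$ vanishes at the points not yet introduced, so $z_k$ may run over all of $W_k$. The denominators in (3.2) attach the vertex $k$ to the earlier vertices, as a sink for the first type and as a source for the second. The resulting graph is therefore acyclic.

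Now insert (2.4). We have $\Delta(W_k)=\pm Q'_{W_k}(z_k)\Delta(W_{k+1})$, with the sign of the permutation that moves $z_k$ to the last place. Hence the sum equals $\Delta(W)^{-1}$ times the antisymmetrization over $W$ of
$$(\mathcal O1)(w_1)\cdots(\mathcal Oz^{m-1})(w_m)\;\pi_1\cdots\pi_j,$$
the variables being ordered as $w_1,\dots,w_m,z_j,\dots,z_1$.

Extract the factor $Q(z^-)$ from each variable and let $v_i\to u_i$. Values at the $v_i$ become divided differences, and $\Delta(W)$ becomes $\Delta(x)\prod_iQ(u_i)$. A variable of the second type has no $\hat e$-component, and its $e_a$-component acquires the factor $-q^{2n}$ by (2.1). Taking an $\hat e$-component in a variable of the first type turns the adjacent edges into functions in $\mathcal R$ of the other variables. So the last $j$ variables give a form of the stated kind.

It remains to collect the prefactors. We divide by $\prod_i\tau_\lambda(u_i)=q^{n\ell}\prod_iQ(u_i^-)/Q(u_i)$. Let $\#A,\#C,\#D$ count the operators of each kind. The powers of $q^n$ coming from (2.3), (2.1) and this division add up to
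$$(\#A-\#D)+2(\#D+\#C)-\ell=-s .$$
The polynomials $Qg$ have determinant $\prod_{a<b}(x_a-x_b)$ in the monomial basis. Up to a constant independent of $n$, the prefactor is thus
$$(-q)^{m^2}q^{-ns}\,\frac{\prod_a\epsilon(y_a)}{\prod_a\epsilon(x_a)}\,\frac{\prod_aQ(x_a^-)}{\prod_{a\ne b}(x_a-x_b)}=(-q)^{s^2}\mathcal N .\qquad\square$$

## 4. Reduction to single and double sums

We call *elementary* the forms $\hat e_i$ and
$$\sum_av(x_a)\,e_a,\qquad \sum_{a\ne b}\frac{F(x_a)}{x_a^+-x_b}\,e_a\wedge e_b\qquad(v,F\in\mathcal R).$$
A form is *reducible* if it is congruent, modulo the ideal generated by $\mathbf s_1,\dots,\mathbf s_n$, to a polynomial in elementary forms with coefficients in $\mathbb C[\varrho_1,\dots,\varrho_\ell]$. The polynomial and the functions $v,F$ must be independent of $n$, of the $x_a$ and of the $\Lambda_a$. Sums and products of reducible forms are reducible. Congruent forms have the same value $\langle\cdot\rangle$.

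**Theorem 4.1.** *For every acyclic graph $\Gamma$ and every $P\in\mathcal R_j$, the form $[\Gamma,P]$ is reducible.*

The proof rests on two lemmas.

**Lemma 1.** *If every edge of $\Gamma$ goes from a set $U$ of vertices to its complement $U'$, then $[\Gamma,P]$ is a polynomial in elementary forms.*

*Proof.* Multiplying $P$ by the missing factors, we may assume that all edges from $U$ to $U'$ are present. The denominator is then symmetric in the variables of $U$ and in those of $U'$. So $P$ may be replaced by its antisymmetric part in both sets, which is divisible by $\Delta(z_U)\Delta(z_{U'})$.

By the Cauchy–Vandermonde identity, $\Delta(z_U)\Delta(z_{U'})/\prod(z_i^+-z_k)$ is proportional to the determinant of the matrix $\big(1/(z_i^+-z_k)\big)$, completed to a square by monomials. Expanding it, we get graphs whose edges are pairwise disjoint. The corresponding forms are sums of products of forms with one or two vertices. Finally,
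$$\frac{v(z_1)v'(z_2)}{z_1^+-z_2}-\frac{v(z_1)v'(z_1^+)}{z_1^+-z_2}\in\mathcal R_2 .\qquad\square$$

**Lemma 2.** *Assume Theorem 4.1 for graphs with fewer than $j$ vertices. Let $\Gamma$ be acyclic with $j$ vertices, and let $\Gamma'$ be obtained by reversing all the edges at a source. Then for every $P\in\mathcal R_j$ there is $P'\in\mathcal R_j$ such that $[\Gamma,P]-[\Gamma',P']$ is reducible.*

*Proof.* Let the source be the vertex $1$, with set of successors $I$. Let $\Gamma_0$ be the graph induced on the other vertices, and $\Pi$ the product of its edge factors. Put $\tilde P(z)=P(z^-,z_2,\dots,z_j)$ and
$$H(z)=\frac{\tilde P(z)}{\prod_{k\in I}(z-z_k)}=H_0(z)+\sum_{k\in I}\frac{H_k}{z-z_k},\qquad H_k=\frac{\tilde P(z_k)}{\prod_{k'\in I\setminus k}(z_k-z_{k'})} .$$
Here $H_0$ is the divided difference of $\tilde P$ at the points $z$ and $z_k$, $k\in I$, so it belongs to $\mathcal R_j$.

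The function $H(z_1^+)/\Pi$ defines the form $[\Gamma,P]$. The function $H(z_1^-)/\Pi$ defines a form with graph $\Gamma'$, because $z_1^--z_k=-q^{-2}(z_k^+-z_1)$. Moreover,
$$H(z_1^-)-tH(z_1^+)=\big(H_0(z_1^-)-tH_0(z_1^+)\big)+\sum_{k\in I}H_k\,K(z_1,z_k).\tag{4.1}$$
Since $t\neq0$, it suffices to show that both terms on the right, divided by $\Pi$, define reducible forms.

In the first term the vertex $1$ is isolated, so the hypothesis applies.

For the second term, multiply (3.1) by $e_b$. The term containing $\Lambda_b$ drops out, and we obtain
$$\sum_{a\ne b}K(x_a,x_b)\,e_a\wedge e_b\equiv-\sum_i\gamma_i(x_b)\,\hat e_i\wedge e_b .$$
We use this to perform the sum over the first index. The second term of (4.1) then gives
$$-\sum_i\hat e_i\wedge\Big[\Gamma_0,\ \sum_{k\in I}H_k\gamma_i(z_k)\Big].$$
The inner sum is the divided difference of $\tilde P\gamma_i$ at the points $z_k$, $k\in I$. It is affine in the $\varrho_i$, with coefficients in $\mathcal R_{j-1}$. The hypothesis applies again. $\square$

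We call the passage from $\Gamma$ to $\Gamma'$ a *flip*. It preserves acyclicity.

*Proof of Theorem 4.1.* We use induction on $j$, the case $j\le1$ being trivial.

Let $\theta$ be the map $z\mapsto z^+$, and let $\kappa$ be its order. Thus $\kappa$ is finite only in the XXZ case with $q$ a root of unity. A *grading* of $\Gamma$ is a map from its vertices to $\mathbb Z/\kappa\mathbb Z$, or to $\mathbb Z$ if $\kappa=\infty$, that increases by $1$ along each edge.

Suppose that $\Gamma$ has no grading. Then it contains a closed walk for which the number $w$ of forward steps minus backward steps satisfies $\theta^w\ne\mathrm{id}$. If $i$ is a vertex of this walk, $\theta^wz_i-z_i$ lies in the ideal generated by the edge factors. This element is a nonzero constant in the XXX case and a nonzero multiple of $z_i$ in the XXZ case, so it is invertible in $\mathcal R_j$. Hence $1$ lies in that ideal, and $[\Gamma,P]$ is a sum of forms with one edge fewer. Repeating this, we may assume that $\Gamma$ has a grading.

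Let $\kappa=\infty$. A vertex of minimal grade is a source. Flipping it and raising its grade by $2$ gives another graded graph. We do this as long as the maximal and minimal grades differ by at least $2$. The maximum does not increase and the sum of the grades does, so the process stops. At most two consecutive grades remain, and Lemma 1 applies.

The case of finite $\kappa$ needs one more identity and is treated in Appendix A. $\square$

## 5. Form factors

### 5.1 Pfaffian representation

A *kernel* consists of functions $F,v_1,\dots,v_\ell\in\mathcal R$, an antisymmetric function $\phi\in\mathcal R_2$, and an antisymmetric $\ell\times\ell$ matrix $(\phi_{ik})$. For every $n$ it defines an antisymmetric matrix $\Phi$ of size $n+\ell$:
$$\Phi_{ab}=\frac{F(x_a)}{x_a^+-x_b}-\frac{F(x_b)}{x_b^+-x_a}+\phi(x_a,x_b),\qquad \Phi_{a,n+i}=v_i(x_a),\qquad \Phi_{n+i,n+k}=\phi_{ik}.$$
Similarly, a *border* consists of a function $v\in\mathcal R$ and constants $c_1,\dots,c_\ell$. It defines the column $\mathbf v=\sum_av(x_a)e_a+\sum_ic_i\hat e_i$.

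**Theorem 5.1.** *Let $X$ be any operator of spin $s\ge0$ on the sites $1,\dots,\ell$ of the periodic XXZ or XXX chain. There exist finitely many kernels $\Phi_\alpha$, borders $\mathbf v_\alpha$ and polynomials $p_\alpha$, depending only on $X$, $\eta$ and $\xi_1,\dots,\xi_\ell$, such that for every length $N$ and all Bethe states with $m=n+s$,*
$$\langle\mu|X|\lambda\rangle=(-1)^{m'(m'-1)/2}\,\mathcal N\sum_\alpha p_\alpha(\varrho_1,\dots,\varrho_\ell)\;\operatorname{Pf}\begin{pmatrix}\Phi_\alpha&S_\alpha\\-S_\alpha^{\mathsf T}&0\end{pmatrix}.\tag{5.1}$$
*If $\ell-s$ is even, $S_\alpha$ is the Slavnov matrix $S$ and $m'=m$. If $\ell-s$ is odd, $S_\alpha$ is $S$ followed by the column $\mathbf v_\alpha$, and $m'=m+1$.*

*Proof.* By Proposition 3.1 and Theorem 4.1, we may replace $\omega_X$ by a polynomial in elementary forms, homogeneous of degree $\ell-s$.

In each monomial, group the 1-forms in pairs, leaving one aside if $\ell-s$ is odd. The monomial becomes $\Phi_1\wedge\dots\wedge\Phi_r$ or $\mathbf v\wedge\Phi_1\wedge\dots\wedge\Phi_r$. Here each $\Phi_k$ is a kernel, identified with the 2-form whose components are its entries. Two-forms commute, so
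$$\Phi_1\wedge\dots\wedge\Phi_r=\sum_{I\subset\{1,\dots,r\}}(-1)^{r-|I|}\,\frac1{r!}\Big(\sum_{k\in I}\Phi_k\Big)^{\wedge r}.$$
A sum of kernels is a kernel. It thus remains to compute $\langle\Phi^{\wedge r}/r!\rangle$ and $\langle\mathbf v\wedge\Phi^{\wedge r}/r!\rangle$.

Let $\mathbf c_1,\dots,\mathbf c_{m'}$ be the columns of $S_\alpha$, and introduce further anticommuting generators $e'_1,\dots,e'_{m'}$. The Pfaffian in (5.1) is the top coefficient of $\exp(\Phi+\sum_l\mathbf c_l\wedge e'_l)$. The top-degree term equals
$$(-1)^{m'(m'-1)/2}\;\mathbf c_1\wedge\dots\wedge\mathbf c_{m'}\wedge\frac{\Phi^{\wedge r}}{r!}\wedge e'_1\wedge\dots\wedge e'_{m'},$$
which proves (5.1). $\square$

The proof is constructive, and the reduction is done once for each operator. After that, a form factor costs $O(n^3)$ arithmetic operations, with a constant depending on $X$. The left state enters the Pfaffians only through its eigenvalue $\tau_\mu$. In particular, no limit is needed when the two states coincide or share roots.

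For $\ell=1$ the matrix $S_\alpha$ is square and the Pfaffian is $\pm\det S_\alpha$. This gives determinant formulas for $\sigma^-$ and $\sigma^z$, as in [1].

**Remark 5.1.** The functions in (5.1) have finitely many poles, and a Bethe root could fall on one of them. The proof establishes (5.1) as an identity between rational functions of independent variables $x_a$, $\Lambda_a$, $\varrho_i$. By (2.1)–(2.4), the left-hand side has no pole at the points of $\Sigma$ other than $u_i$ and $u_i^-$, which Bethe roots avoid. In such a case (5.1) therefore holds as a limit in $x_a$, with the $\Lambda_a$ and $\varrho_i$ fixed.

### 5.2 Two spins at adjacent sites

When $\ell-s=2$, the form $\omega_X$ is already a kernel, and a single Pfaffian suffices. For $X=\sigma_1^-\sigma_2^+$, formula (3.2) applied to $B(u_1)C(u_2)$ gives the following closed form of the double sum of [1, §5.3].

**Proposition 5.1.** *One has*
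$$\langle\mu|\sigma_1^-\sigma_2^+|\lambda\rangle=-q\,\frac{\epsilon(u_2)}{\epsilon(u_1)}\,(-1)^{n(n-1)/2}\,\mathcal N\operatorname{Pf}\begin{pmatrix}\Phi&S\\-S^{\mathsf T}&0\end{pmatrix},$$
*where the only nonzero entries of $\Phi$ above the diagonal are*
$$\Phi_{ab}=(x_a-u_1)(x_b-u_1)\Big(\frac1{x_a^+-x_b}-\frac1{x_b^+-x_a}\Big),\qquad \Phi_{a,n+2}=\frac{x_a-u_1}{x_a^+-u_2}.$$

### 5.3 Determinants do not suffice

The one-site form factors are determinants of the matrix $M$ bordered by a fixed number of rows and columns. One might hope for finite sums of such determinants in general. This fails in the periodic XXZ chain.

**Proposition 5.2.** *Consider the XXZ chain with $q$ not a root of unity and $\xi_1=\xi_2=\xi_3$, and let $X=\sigma_1^-E_2^{11}E_3^{11}$. No finite sum*
$$\mathcal N\sum_\alpha p_\alpha(\varrho_1,\varrho_2,\varrho_3)\,\det\begin{pmatrix}M&\big(v'_{\alpha k}(x_a)\big)\\ \big(v_{\alpha i}(x_b)\big)&C_\alpha\end{pmatrix},\tag{5.2}$$
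*with fixed polynomials $p_\alpha$, rational functions $v_{\alpha i},v'_{\alpha k}$ and constant matrices $C_\alpha$, equals $\langle\mu|X|\lambda\rangle$ for all $N$, all $\xi_4,\dots,\xi_N$ and all pairs of Bethe states.*

The proof is in Appendix B. Since $\ell-s=2$ here, this same form factor is a single Pfaffian.

## 6. Conclusion

The determinant formulas of [1] extend to all local operators of the periodic chain, at every anisotropy, once determinants are replaced by finite sums of Pfaffians. The whole reduction comes from one relation, obtained by multiplying a column of the Slavnov matrix by the corresponding basis vector.

Some questions remain open here. We have not tried to minimize the number of terms in (5.1). We have not treated singular Bethe states or states containing exact strings. Finally, Proposition 5.2 does not decide whether determinants suffice in the XXX chain or at roots of unity.

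## Appendix A

We finish the proof of Theorem 4.1 for finite $\kappa$. The graph $\Gamma$ is acyclic and graded by $\mathbb Z/\kappa\mathbb Z$.

If $\kappa=2$, then $z^+-w=w^+-z$, so edges may be reversed freely. Directing them all from grade $0$ to grade $1$, we are in the situation of Lemma 1.

Now let $\kappa\ge3$. For disjoint sets of variables, write $(U|V)=\prod_{y\in U,\,y'\in V}(y-y')$.

**Lemma 3.** *The polynomial $(U|W)\,\Delta(V)$ lies in the ideal generated by the products $(U|V')(V''|W)$, where $V=V'\sqcup V''$.*

*Proof.* Take $L\ge\max(|V|,|U|+|W|)$. Consider the $L$ polynomials $y^iQ_U(y)$ for $0\le i<L-|U|$, and $y^iQ_W(y)$ for $0\le i<|U|$. Their matrix $Z$ in the monomial basis is a Sylvester matrix, with $\det Z=\pm(U|W)$.

By Laplace's expansion, $\det Z$ times any vector of the $|V|$-th exterior power lies in the image of $\bigwedge^{|V|}Z$, over the ring $\mathbb C[U,W]$. Apply this to $1\wedge y\wedge\dots\wedge y^{|V|-1}$ and evaluate on $V$. We find that $(U|W)\Delta(V)$ is a combination, with polynomial coefficients, of determinants $\det[F_i(y)]_{y\in V}$ in which each $F_i$ is divisible by $Q_U$ or by $Q_W$. Each term of such a determinant is divisible by some $(U|V')(V''|W)$. $\square$

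A *height of level $r$* on a graph is an integer function $h$ on its vertices whose increment along every edge lies in
$$\{1,\ 1+\kappa,\ \dots,\ 1+r\kappa\}.$$
A graph with a height is acyclic. Our graph $\Gamma$ has a height of some level: choose integer lifts of the grades that increase along a total order compatible with $\Gamma$.

A vertex of minimal height is a source. Flipping it and raising its height by $r\kappa+2$ gives a height of the same level. By such flips and a common shift, we can arrange that $0\le h\le r\kappa+1$. Let $V_c$ be the set of vertices of height $c$.

We argue by induction on $r$, and for fixed $r$ by downward induction on $|V_0|$. The case $r=0$ is Lemma 1. Let $r\ge1$.

*Suppose that some $V_c$ with $0\le c\le r\kappa+1$ is empty.* Flip all the vertices of height less than $c$, starting from the lowest. The heights now lie between $c+1$ and $c+r\kappa+1$. Every increment is at most $r\kappa$, so the height has level $r-1$ and the induction applies.

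*Suppose that all the $V_c$ are nonempty.* Add all missing edges $i\to k$ with $h(k)-h(i)\in\{1,1+\kappa,\dots,1+r\kappa\}$, multiplying $P$ by their factors. The denominator is now symmetric within each $V_c$. We may therefore take $P$ antisymmetric within each $V_c$, hence divisible by $\prod_c\Delta(V_c)$.

For $i\in V_c$ with $c\le\kappa-1$, use the variable $\theta^{-c}z_i$. In these variables, the edges from $V_c$ to $V_{c+1}$, for $c\le\kappa-2$, contribute $(V_c|V_{c+1})$ to the denominator, up to a constant. Since $\theta^\kappa=\mathrm{id}$, edges from $V_{\kappa-1}$ to $V_0$ would contribute $\pm(V_0|V_{\kappa-1})$. Add all these latter edges, multiplying $P$ by $(V_0|V_{\kappa-1})$.

Apply Lemma 3 successively to $V_1,\dots,V_{\kappa-2}$. The numerator becomes a sum of multiples of
$$(V_0|V_1')\,(V_1''|V_2')\cdots(V_{\kappa-3}''|V_{\kappa-2}')\,(V''_{\kappa-2}|V_{\kappa-1}),\qquad V_c=V_c'\sqcup V_c''.$$
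Fix one term, and put $U=V_0\cup V_1''\cup\dots\cup V''_{\kappa-2}$. The displayed product cancels exactly the edges of increment $1$ that leave $U$. On the resulting graph, define $\tilde h=h$ on $U$ and $\tilde h=h-\kappa$ elsewhere. We check that $\tilde h$ is a height of level $r$:

- Edges inside $U$, and edges inside its complement, keep their increments.
- The remaining edges that leave $U$ had increment at least $1+\kappa$, and they lose $\kappa$.
- The edges that enter $U$ go from $V_{\kappa-1}$ to $V_0$, or from $V_c'$ to $V''_{c+1}$. Their new increments are $1$ and $1+\kappa$.

Flip the vertices with $\tilde h<0$, starting from the lowest. All heights then lie between $0$ and $r\kappa+1$ again. The set of vertices of height $0$ now contains $V_0\cup V_\kappa$, so it is strictly larger than before. The downward induction applies, and Theorem 4.1 is proved. $\square$

## Appendix B

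We prove Proposition 5.2. Here $s=1$ and $t=p^{-1}$, where $p=q^2$. We write $u=u_1=u_2=u_3$, and for rational functions $v,v'$ we put
$$\Omega(v,v')=\sum_{a,b}v(x_a)\,(M^{-1})_{ab}\,v'(x_b).$$
Suppose that a representation (5.2) exists. Each determinant in it is $\det M$ times a polynomial in finitely many of the $\Omega(v,v')$.

*Free parameters.* Generic sets $\{\lambda_a\}$, $\{\mu_a\}$ are the Bethe roots of some chain. Indeed, for each of these $m+n$ points $\nu$, add two sites with inhomogeneities $\nu-\alpha\sigma_\nu$ and $\nu+\eta-\alpha$. As $\alpha\to0$, the value $d(\nu)$ tends to $\sigma_\nu$ times a nonzero number independent of all the $\sigma$'s. By the implicit function theorem, the Bethe equations can be solved for the $\sigma_\nu$ when $\alpha$ is small. Generically $\sigma_\nu\ne1$, so no two inhomogeneities differ by $\eta$.

The assumed representation is thus an identity between rational functions of the $x_a$ and $y_a$. Write
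$$G(z)=\frac{\prod_a(z-y_a)}{Q(z)}=z-y_*+\sum_a\frac{r_a}{z-x_a}.$$
The $\varrho_i$ are Taylor coefficients of $G(z^-)/G(z)$ at $u$. Moreover, $\Lambda_ar_a=G(x_a^-)-tG(x_a^+)$, that is,
$$\sum_bM_{ab}r_b=t(x_a^+-y_*)-(x_a^--y_*).$$
We may therefore take $x_a$, $\Lambda_a$ and $y_*$ as free parameters. For generic fixed $y_*$, the $\varrho_i$ are rational functions of finitely many $\Omega$'s, regular at $\Omega=0$.

*The double sum.* Apply (3.2) to $B(u)A(u)A(u)$. Up to a nonzero constant and to products of 1-forms, $\omega_X$ is the elementary 2-form with
$$F(z)=(z-u)^3(pz-u).$$
Modulo $\mathbf s_1,\dots,\mathbf s_n$, the vector $e_a$ equals
$$\bar e_a=-\sum_b\gamma(x_b)(M^{-1})_{ba},\qquad \gamma=\sum_i\gamma_i\hat e_i .$$
Let $\bar{\mathbf s}$ be the image of $\mathbf s_{n+1}$ under this substitution. The products of 1-forms contribute to $\langle\omega_X\rangle/\det M$ a polynomial in the $\varrho_i$ and the $\Omega$'s. Hence
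$$\mathcal W=\bar{\mathbf s}\wedge\sum_{a\ne b}\frac{F(x_a)}{x_a^+-x_b}\,\bar e_a\wedge\bar e_b$$
must be a rational function of finitely many $\Omega$'s, regular at $\Omega=0$ and independent of $n$.

*Strings.* Take $n=L+1$ roots, with $x_0=z_0$ generic and $x_{a+1}=x_a^+-\delta$. Put $\Lambda_a=-1/(\delta\vartheta_a)$ and $z_a=p^az_0$. As $\delta\to0$, the matrix $\delta M$ tends to the tridiagonal matrix $Y$ with
$$Y_{aa}=1/\vartheta_a,\qquad Y_{a,a+1}=-t,\qquad Y_{a+1,a}=-p .$$
For small $\vartheta$, the entries of $Y^{-1}$ are sums over paths. A path has weight $\vartheta_a$ for each visit to $a$, weight $t$ for each step up, and weight $p$ for each step down.

We extract the coefficient of $\delta\,\vartheta_0\cdots\vartheta_L$. In $\Omega(v,v')$, which is $O(\delta)$, this coefficient is
$$t^Lv(z_0)v'(z_L)+p^Lv(z_L)v'(z_0).$$
So the same coefficient in $\mathcal W$ must be a rational function of $p^L$.

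We now compute it directly. Only the terms $b=a+1$ contribute at order $\delta$. The two paths must run from $0$ up to $a$ and from $L$ down to $a+1$. The coefficient is therefore
$$p^{L-1}\sum_{a=0}^{L-1}p^{-2a}F(p^az_0)\;\cdot\;\zeta\wedge\gamma(z_0)\wedge\gamma(z_L).\tag{B.1}$$
Here $\gamma$ is evaluated at $G=z-y_*$, and $\zeta$ is the limit of $\bar{\mathbf s}$. The components of $\zeta$ and of $\gamma(x)$ are the first three Taylor coefficients, at $z=u$, of
$$\frac{z-z^-}{z-y_*}\qquad\text{and}\qquad\frac{z-z^-}{z-y_*}\cdot\frac{z+z^--x-y_*}{(z^--x)(z-x)} .$$
The first and second $z$-derivatives of the last fraction, at $z=u$, have poles of orders $2$ and $3$ at $x=u$. They are thus linearly independent functions of $x$, and $\zeta\wedge\gamma(x)\wedge\gamma(x')$ is not identically zero.

The coefficient of $z^2$ in $F$ is $3u^2(1+p)\ne0$. So the sum in (B.1) equals $3u^2(1+p)z_0^2\,L$ plus a Laurent polynomial in $p^L$. It follows that $L=\psi(p^L)$ for all large $L$, for some rational function $\psi$.

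Since $p$ is not a root of unity, the equation $\psi(pz)=\psi(z)+1$ then holds at infinitely many points, hence identically. Comparing the constant terms of the Laurent expansions at $z=0$ gives a contradiction. $\square$
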